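\documentclass[11pt]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newcommand{\BO}[1]{{O}\left(#1\right)}
\newcommand{\BOM}[1]{{\Omega}\left(#1\right)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sel}[1]{\emph{#1}}

\title{Optimal Deterministic Algorithms for Combinatorial Search on Bounded-Degree Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
\emph{Backtrack search} and \emph{branch-and-bound} explore a tree whose shape is revealed only as it is visited. If the part to be explored has $n$ nodes and height $h$, then $p$ processors need $\BOM{n/p+h}$ time. We show that, for both problems and all values of $n$, $h$ and $p$, this bound is attained by deterministic algorithms on an explicit network of bounded degree, with every message and every local operation charged. The backtrack search algorithm also works in constant space per processor. Earlier deterministic algorithms missed the bound by nonconstant factors, even on a PRAM. For branch-and-bound, the classical randomized algorithm of Karp and Zhang attains it on the complete network, provided that priority queue operations are free.
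\end{abstract}

\section*{Introduction}

Exact methods for hard combinatorial problems search a tree $\T$ of partial solutions. At the outset only the root is available, and every other node has to be generated from an adjacent one. In the \emph{backtrack search problem} all nodes of $\T$ must be visited, and $n$ and $h$ denote the size and the height of $\T$. In the \emph{branch-and-bound problem} the nodes carry distinct costs which increase along every path from the root, and the goal is to find the leaf of minimum cost $c^*$. Here $n$ and $h$ are the size and the height of the subtree $\T^*$ formed by the nodes of cost at most $c^*$. The algorithm is not given $n$, $h$ or $c^*$. In both problems $n$ nodes must be generated, $h$ of them one after the other, so $p$ processors take $\BOM{n/p+h}$ steps.

An ideal scheduler, which sees all pending nodes and assigns them at no cost, meets this bound. The central question of the area is whether a real machine can do the same. The difficulty is that a global decision takes $\BOM{\log p}$ steps, while the bound allows a constant number of steps per level of the tree. Karp and Zhang~\cite{KZ93} replaced global decisions by random ones. Later work has tried to do without the resources that their algorithms rely on: random bits, a complete network, free local computation, and memory that grows with the tree.

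\subsubsection*{Previous work}
For backtrack search, randomized algorithms with $\BO{n/p+h}$ rounds of node explorations are known for the complete network~\cite{KZ93,LAB93} and for the butterfly~\cite{R94}. Pietracaprina, Pucci, Silvestri and Vandin~\cite{PPSV15}, whose paper is our starting point, obtain this time bound with high probability in constant space per processor. They work on the Optically Connected Parallel Computer (OCPC), a complete network in which colliding messages are lost. The best deterministic bounds that we know of are their $\BO{n/p+h\log p}$, also in constant space, and the $\BO{(n/p+h)(\log\log\log p)^2}$ of Herley, Pietracaprina and Pucci~\cite{HPP02} for the COMMON CRCW PRAM. Kaklamanis and Persiano~\cite{KP94} solve both problems deterministically on an $n$-node mesh in $O(\sqrt{nh}\log n)$ time.

For branch-and-bound, the randomized algorithm of~\cite{KZ93} takes $\BO{n/p+h}$ rounds on the complete network, not counting the work spent on local priority queues. Sanders~\cite{S98} gives randomized parallel priority queues which account for this work, at a logarithmic cost per round. With all costs counted, Herley, Pietracaprina and Pucci achieve deterministic time $\BO{n/p+h\log^2(np)}$ on the EREW PRAM~\cite{HPP99a} and, for $n$ polynomial in $p$, time $\BO{(n/p+h\log^4p)\log\log p}$ on the OCPC~\cite{HPP99b}. Both results build on Frederickson's linear-time heap selection~\cite{F93}. Another line of research, opened by Karp, Saks and Wigderson~\cite{KSW86}, gives up time to save space. It includes the constant-space parallel algorithm of~\cite{PPSV15}, which is a factor $h\,\mathrm{polylog}(np)$ above the lower bound, and the sequential algorithm of Borst, Dadush, Huiberts and Kashaev~\cite{BDHK23}, which takes $\BO{n\log^3n}$ expected time and $\BO{\log n}$ space.

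\subsubsection*{Our Contribution}
Our machine has $p$ synchronous processors, joined by a network whose degree is bounded by an absolute constant. The network depends only on $p$ and can be constructed in time polynomial in $p$. Each processor knows its role and its incident links. In one step it performs $\BO{1}$ local operations and exchanges $\BO{1}$ words with one neighbor. A word holds a tree node, a cost, or an integer of $\BO{\log(np)}$ bits. Costs are only copied and compared. As in~\cite{KSW86,PPSV15}, the children and the father of a node can be generated in constant time and space. Given a fixed edge coloring of the network, which takes $\BO{1}$ words per processor, the OCPC and the EREW PRAM simulate this machine with constant slowdown. Our bounds therefore hold in those models too.

We prove that backtrack search can be solved deterministically in $\BO{n/p+h}$ steps and constant space per processor (Theorem~\ref{th:bs}). Thus none of the four resources listed above is needed for this problem. We then prove that branch-and-bound can be solved deterministically in $\BO{n/p+h}$ steps (Theorem~\ref{th:bb}). We know of no earlier branch-and-bound algorithm, even a randomized one for a PRAM, that meets the lower bound for all $n$, $h$ and $p$ when local computation is charged. This second algorithm does not work in constant space: it may use $\BO{n/p+h}$ words per processor.

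Both algorithms replace global decisions by constant-time operations on expanders. Such an operation fails for a small fraction of the pending nodes, and in the worst case the same long path is hit by the failure every time. Most of our effort goes into preventing this. For backtrack search, subproblems that have fallen behind migrate to ever smaller pools of processors, in which room is kept for them. For branch-and-bound there is a further obstacle, since a node that has fallen behind may lie outside $\T^*$. There we detect the harmful delays after they have happened. Late detections are so rare that each can be compensated by speeding up every processor that the descendants of the delayed node may have reached.

Several ingredients come from earlier work. Our basic operation is the halver of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS83}. Cole and Vishkin~\cite{CV88} used expanders for deterministic task scheduling, and geometric potentials on expanders are familiar from multibutterfly routing~\cite{LM92,U92}. The division into epochs, and the device of following the processor responsible for a fixed node, are taken from~\cite{PPSV15}.

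We take $\T$ to be a binary tree in which every internal node has two children, and we assume $h\geq1$. Logarithms are in base two. Section \sel{Optimal Backtrack Search} introduces the common tools and proves the first theorem. Section \sel{Optimal Branch-and-Bound} proves the second, and Section \sel{Conclusions} discusses the limits of the results.

\section*{Optimal Backtrack Search}
We begin with the tools used throughout the paper. Subsection \sel{Generic Strategy} then breaks the search into jobs of constant size, and Subsection \sel{Deterministic Algorithm} schedules these jobs on the network.

\subsection*{Basic Tools}
We describe networks of $\BO{p}$ \emph{cells} of bounded degree, and let each processor simulate $\BO{1}$ cells. In particular, we may assume that $p$ is a power of two and exceeds any given constant.

\begin{lemma}\label{lem:exp}
For every $\epsilon\in(0,1)$ and every integer $r\geq1$ there is a constant $d$ with the following property. If $|Y|$ is a power of two and $|X|\leq r|Y|$, one can construct a bipartite graph between $X$ and $Y$, of degree at most $d$, in which every $S\subseteq X$ has at least $\min\{|S|/\epsilon,(1-\epsilon)|Y|\}$ neighbors.
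\end{lemma}
\begin{proof}
We use two standard facts (see~\cite{HLW06}). For each fixed $\lambda>0$ there is an explicit regular multigraph on $Y$, of constant degree and possibly with loops, whose nontrivial normalized eigenvalues have absolute value at most $\lambda$. In such a graph, the neighborhood of a set of density $\sigma$ has density $\nu\geq\sigma/(\sigma+\lambda^2)$~\cite{T84}. Hence $\nu<1-\epsilon$ implies $\nu\geq\epsilon\sigma/\lambda^2$. Take $\lambda^2=\epsilon^2/r$, fix an at most $r$-to-one map from $X$ to $Y$, and join each element of $X$ to the neighbors of its image. \qed
\end{proof}

Let $X$ and $Y$ be disjoint sets of cells, each holding one key, joined by this graph. Split the edges into $\BO{1}$ matchings. An \emph{$\epsilon$-push from $X$ to $Y$} goes through the matchings in order, and along each edge it exchanges the two keys if the one in $X$ is strictly smaller. A push takes $\BO{1}$ steps. The next lemma is the halver argument of~\cite{AKS83}.

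\begin{lemma}\label{lem:push}
Fix a threshold and call a key \emph{small} if it does not exceed it. After an $\epsilon$-push, either $Y$ is \emph{saturated}, meaning that it holds at least $(1-\epsilon)|Y|$ small keys, or $X$ holds at most $\epsilon$ times as many small keys as $Y$.
\end{lemma}
\begin{proof}
The key of a cell of $X$ never decreases and the key of a cell of $Y$ never increases. So if a cell of $X$ ends with a small key, all its neighbors do too. Apply Lemma~\ref{lem:exp} to the set of such cells. \qed
\end{proof}

We also need the covering argument behind the Hardy--Littlewood maximal inequality. All intervals consist of integers, and $\mu(I)$ stands for $\sum_{t\in I}\mu(t)$.

\begin{lemma}\label{lem:cover}
Let $\mu$ be a nonnegative function on a finite interval $J$, and let $\eta>0$. The union of the intervals $I\subseteq J$ with $\mu(I)\geq\eta|I|$ has at most $2\mu(J)/\eta$ points.
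\end{lemma}
\begin{proof}
In a minimal subfamily with the same union, no point lies in three intervals. Sum $|I|\leq\mu(I)/\eta$ over this subfamily. \qed
\end{proof}

Finally, the processors are also linked as a balanced binary tree, which computes and broadcasts a global minimum in $\BO{\log p}$ steps. Both algorithms start with a \emph{preliminary stage} on this tree. For $D=1,2,4,\ldots$, while $D<\log p$, the nodes of $\T$ of depth at most $D$ are generated, one per processor, and the root processor learns in $\BO{D}$ steps whether the problem is solved. For backtrack search it is solved if no node of depth $D$ is internal. For branch-and-bound it is solved if the cheapest among the generated leaves and the nodes of depth $D$ is a leaf. Both tests succeed when $D>h$. So the stage takes $\BO{h}$ steps, and the main algorithm is started only if $\log p=\BO{h}$. It therefore suffices to prove time bounds of the form $\BO{n/p+h+\log p}$.

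\subsection*{Generic Strategy}
The depth-first tour of $\T$ is a sequence of $2n$ \emph{events}: $(v,\dn)$ enters and visits $v$, and $(v,\up)$ leaves it. A \emph{job} is a triple $(v,k,e)$ with $k\geq0$ and $e\in\{\dn,\up\}$. Its \emph{root} $r$ is the ancestor $k$ levels above $v$. The job stands for the segment of the tour that starts with $(v,e)$ and stops just before $(r,\up)$. A job $(v,0,\up)$ is empty and is deleted at once. Initially there is one job $(v,0,\dn)$, where $v$ is the root of $\T$.

To \emph{advance} a job is to execute its first event:
\[
(v,k,\dn)\mapsto
\begin{cases}
(\mathrm{left}(v),k+1,\dn)&\text{if $v$ is internal,}\\
(v,k,\up)&\text{if $v$ is a leaf,}
\end{cases}
\]
\[
(v,k,\up)\mapsto
\begin{cases}
(\mathrm{sibling}(v),k,\dn)&\text{if $v$ is a left child,}\\
(\mathrm{father}(v),k-1,\up)&\text{if $v$ is a right child.}
\end{cases}
\]
To \emph{serve} a job is to advance it and then, if the result has the form $(v',k',\dn)$, to split it into $(v',0,\dn)$ and $(v',k',\up)$. Both operations take constant time and space. They preserve the fact that the jobs partition the events still to be executed, apart from the last event of the tour. In particular, fewer than $2n$ operations are performed in all, and the search is complete when no job is left.

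Each job also has a \emph{rank}, which is $0$ for the initial job. A plain advance keeps the rank. Serving a job of rank $\rho$ produces at most two jobs, of rank $\rho+1$. The algorithm serves jobs as it finds room for them, and from time to time it runs a \emph{traversal phase}, in which every job is advanced once.

\begin{lemma}\label{lem:rank}
If $a$ traversal phases have been run so far, every job has rank at most $2h+4+3a$.
\end{lemma}
\begin{proof}
For a job $(v,k,e)$ with root $r$, let $Z=2(h-\mathrm{depth}(r))+2k+z\geq0$. Here $z=4$ if $e=\dn$, $z=1$ if $e=\up$ and $v$ is a left child, and $z=0$ otherwise. Initially $Z=2h+4$. In the four cases above, an advance changes $Z$ by $+2$, at most $-3$, $+3$, and at most $-1$, respectively.

We claim that every job produced by a service has a smaller $Z$ than the job served. In the second and fourth case there is no split, and we have just seen this. In the first case the changes for the two new jobs are $-4k-2$ and $-1$. In the third case $k\geq1$, and they are $3-4k$ and $-1$. So the sum of rank and $Z$ grows only in traversal phases, by at most $3$ each time. \qed
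\end{proof}

Note that jobs are split at their deepest node, whereas the algorithms of~\cite{KZ93,PPSV15} look for a splitting point higher up. The price is the term $3a$, which we will absorb by running traversal phases at a small constant rate.

\subsection*{Deterministic Algorithm}
Let $L=\lfloor\log_{32}p\rfloor$. For $0\leq j\leq L$, \emph{layer} $j$ consists of a set $A_j$ of $32^j$ cells and a set $B_j$ of $4\cdot32^j$ cells. Each cell of $A_j$ has its own \emph{partner} in $B_j$. A cell is empty or holds one job, and the initial job is in $A_0$. Jobs of low rank will move towards the small sets $A_j$, while the sets $B_j$ carry the other jobs away to make room. All pushes in this subsection have $\epsilon=1/256$, and jobs move with their keys.

The algorithm runs in \emph{epochs} $t=1,2,\ldots$ of $\BO{1}$ steps, each made of four phases.

\paragraph*{Draining phase}
Jobs have key $0$ and empty cells have key $1$. We push from $B_j$ to $B_{j+1}$ for all even $j<L$, then for all odd $j<L$, and then again for all even $j<L$.

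\paragraph*{Promotion phase}
The key of a job is its rank, and empty cells have key $+\infty$. First we push to $A_0$ from all the other cells of layers $0,\ldots,8$. Then we push from $A_j\cup B_j$ to $A_{j-8}$ for every $j>8$, in two rounds according to the parity of $\lfloor j/8\rfloor$. Note that an empty cell of $B_j$ stays empty.

\paragraph*{Service phase}
Every job in a set $A_j$ whose partner cell is empty is served. If two jobs result, one of them moves to the partner.

\paragraph*{Traversal phase}
This phase is run only if $t$ is a multiple of $\kappa$, a constant fixed below.

\medskip
An epoch is \emph{full} if it starts with more than $32^L/2$ jobs. Let $F$ be the number of full epochs.

\begin{lemma}\label{lem:full}
We have $F\leq128\kappa n/p$.
\end{lemma}
\begin{proof}
Group the epochs into windows of $\kappa$ epochs, each ending with a traversal phase. If a window contains a full epoch, each job present at the start of that epoch has its first event executed within the window. These are more than $p/64$ events, so there are at most $128n/p$ such windows. \qed
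\end{proof}

Let $M_j$ be the number of jobs in $B_0\cup\dots\cup B_j$. Layer $j$ is \emph{clear} in an epoch if $M_j\leq32^j/2$ after the draining phase. In that case at least half of the cells of $A_j$ have an empty partner in the service phase. An epoch is \emph{clear} if all layers are clear in it, as happens in the first epoch.

\begin{lemma}\label{lem:clear}
At most $4F$ epochs are not clear.
\end{lemma}
\begin{proof}
Only the service phase can increase $M_j$, and it adds at most $\sum_{i\leq j}32^i$. So if layer $j$ is clear in epoch $t-1$, then $M_j\leq|B_j|/2$ throughout the draining phase of epoch $t$. Moreover, if $M_{j+1}\leq|B_{j+1}|/2$ when we push from $B_j$, then $B_{j+1}$ cannot become saturated. By Lemma~\ref{lem:push}, after that push
\[
M_j\leq\epsilon\,\frac{|B_{j+1}|}{2}+\sum_{i<j}|B_i|\leq32^j\left(\frac14+\frac4{31}\right)<\frac{32^j}{2}.
\]
Hence layer $j$ is clear in epoch $t$ if layer $j+1$ was clear in epoch $t-1$. The same holds if layer $j+2$ was clear in epoch $t-1$, because the draining phase contains a push from $B_{j+1}$ followed by a push from $B_j$.

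Now suppose that layer $L-k$ is not clear in epoch $t$. For each integer $s\in[k/2,k]$, we can write $k$ as a sum of $s$ terms equal to $1$ or $2$. Going back $s$ epochs, we find that layer $L$ is not clear in epoch $t-s$, which is therefore full. So at least half of the epochs in $[t-k,t]$ are full. Apply Lemma~\ref{lem:cover} with $\eta=1/2$ to the indicator function of the full epochs. \qed
\end{proof}

For a constant $u>1$, give weight $4^{-\rho}u^j$ to a job of rank $\rho$ in layer $j$, and let $\Phi$ be the total weight.

\begin{lemma}\label{lem:pot}
There are constants $u>1$ and $\theta<1$ such that every epoch multiplies $\Phi$ by at most $2$, and every clear epoch multiplies it by at most $\theta$.
\end{lemma}
\begin{proof}
We will have $u^8\leq2$. A job moves by at most three layers in the draining phase. An exchange in the promotion phase gives the smaller layer index to the smaller key, so it does not increase $\Phi$. A service removes at least half of the weight of the job served, and an advance adds no weight. This proves the first claim.

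Consider a clear epoch. For an integer $\ell\geq0$, call a job \emph{red} if its rank is at most $\ell$. Let $\Psi^0_\ell$, $\Psi^1_\ell$ and $\Psi^2_\ell$ be the sum of $u^{\mathrm{layer}}$ over the red jobs at the start of the epoch, after draining, and after promotion. Let $\Sigma_\ell$ be the part of $\Psi^2_\ell$ due to the jobs that are then served. The epoch starts with $\Phi=\frac34\sum_\ell4^{-\ell}\Psi^0_\ell$ and ends with $\Phi\leq\frac34\sum_\ell4^{-\ell}(\Psi^2_\ell-\Sigma_\ell/2)$. So we may fix $\ell$, drop the subscript, and prove that $\Psi^2-\Sigma/2\leq\theta\Psi^0$. We know that $\Psi^2\leq\Psi^1\leq u^3\Psi^0$.

Let $j^*$ be the largest $j$ such that $A_j$ is saturated with red jobs right after the push to it. If there is no such $j$, set $j^*=0$. In this latter event, since $|A_0|=1$, Lemma~\ref{lem:push} shows that layers $0,\ldots,8$ held no red job after draining.

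{\bf Case 1: the layers up to $j^*+8$ contribute more than $\Psi^1/2$ to $\Psi^1$.}
Then $A_{j^*}$ was indeed saturated. Later in the phase it loses at most $|A_{j^*}|/32$ red jobs, since it is a source in at most one push, whose target has at most that size. At most half of its cells have an occupied partner. Hence at least a quarter of its cells serve a red job, and $\Sigma\geq(32u)^{j^*}/4$. On the other hand,
\[
\Psi^1/2<5\sum_{j\leq j^*+8}(32u)^j\leq12\cdot2^{40}(32u)^{j^*}.
\]
It follows that $\Sigma/2\geq2^{-48}\Psi^1$.

{\bf Case 2: the layers $j>j^*+8$ contribute at least $\Psi^1/2$ to $\Psi^1$.}
Let $x_j$ be the number of red jobs in layer $j$ after draining. For $j>j^*+8$, let $m_j$ be the net number of red jobs moved by the push from layer $j$ to $A_{j-8}$. This is the only push of the phase in which layer $j$ loses red jobs or $A_{j-8}$ gains them, and it does not saturate its target. Lemma~\ref{lem:push} thus gives $x_j-m_j\leq\epsilon(x_{j-8}+m_j)$. Therefore
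\[
\Psi^1-\Psi^2\geq(1-u^{-8})\sum_{j>j^*+8}m_ju^j
\geq(1-u^{-8})\,\frac{1/2-\epsilon u^8}{1+\epsilon}\,\Psi^1
\geq\frac25(1-u^{-8})\Psi^1.
\]

In both cases we can take
\[
\theta=\max\left\{u^3(1-2^{-48}),\;u^3\left(1-\tfrac25(1-u^{-8})\right)\right\}.
\]
At $u=1$ the first term is less than $1$, while the second equals $1$ and has derivative $3-16/5<0$. So $\theta<1$ for a suitable $u>1$. \qed
\end{proof}

The four lemmas together give the first main result.

\begin{theorem}\label{th:bs}
On an explicit bounded-degree network of $p$ processors, backtrack search can be solved deterministically in $\BO{n/p+h}$ steps and constant space per processor.
\end{theorem}
\begin{proof}
Let $\gamma=\log(1/\theta)$ and $\kappa=\lceil12/\gamma\rceil$. Initially $\Phi=1$. If a job is left after $T$ epochs, Lemmas~\ref{lem:rank}, \ref{lem:clear} and~\ref{lem:pot} give
\[
4^{-(2h+4+3T/\kappa)}\leq\Phi\leq\theta^{\,T-4F}\,2^{4F}.
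\]
Taking logarithms, $\gamma T/2\leq4h+8+4(1+\gamma)F$, so $T=\BO{n/p+h}$ by Lemma~\ref{lem:full}. After every $\log p$ epochs the processors test in $\BO{\log p}$ steps whether a job is left. The total time is $\BO{n/p+h+\log p}$, and the preliminary stage removes the last term. Each cell stores one job, its rank and $\BO{1}$ counters. \qed
\end{proof}

\section*{Optimal Branch-and-Bound}
The algorithm has $p$ cells called \emph{workers}, each with a priority queue of pending nodes. To \emph{expand} a node is to generate its children or, if it is a leaf, to record it if it is the cheapest leaf seen by the worker. Normally a worker expands one node from its queue in each epoch and keeps the children. This is efficient while a constant fraction of the workers hold nodes of $\T^*$. When few of them do, these are among the workers with the smallest keys, and they should give their nodes away.

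There is no time to stop and find out which workers these are. Indeed, even finding one key in the smaller half of $p$ keys takes a nonconstant number of rounds of $p$ comparisons, if done deterministically~\cite{AA89}. Instead, an \emph{alarm network} examines the keys in the background and, after a variable delay, \emph{flags} a region around each such worker. Flagged workers empty their queues at a high rate into a \emph{donation network}, which expands the nodes and scatters their descendants. We describe the three components and then put them together. Throughout, $E=K=100$.

\subsection*{Local Queues}
An exact comparison-based priority queue cannot work in constant time per operation. As in Frederickson's clans~\cite{F93} and in Chazelle's soft heap~\cite{C00} (applied to heap selection in~\cite{KKZZ19}), we let groups of items share a key. Our queue lowers keys, so that they remain lower bounds on the costs. It does its expensive work on a fixed schedule, in the manner of a bucket heap~\cite{BFMZ04}, so that all workers pause together.

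In one epoch, a queue undergoes at most $E$ extractions of an item of minimum current key, then one reading of the minimum key, then at most four insertions, and finally a maintenance operation. It starts with at most one item.

\begin{lemma}\label{lem:queue}
For every constant integer $N\geq1$ there are a queue implementation and a sequence of integers $b(t)\geq0$, with $b([1,T])\leq4T/N$ for all $T$, such that:
\begin{enumerate}
\item[(a)] extractions, readings and insertions take $\BO{1}$ steps, and the maintenance of epoch $t$ fits in a time slot that depends only on $t$, the first $T$ slots having total length $\BO{T}$;
\item[(b)] a key changes only during maintenance, when it may be lowered to the key of another item in the queue;
\item[(c)] for every $x$, at most $b(t)$ items have their key lowered from above $x$ to at most $x$ in epoch $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
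A \emph{block} is a nonempty linked list of items, stored with its size and with one key shared by all its items. The blocks are distributed among \emph{levels} $Q_0,Q_1,\ldots$, and we write $Q_{\leq j}$ and $Q_{>j}$ for the obvious unions. An insertion adds a one-item block to $Q_0$. Extractions and readings use a block of minimum key in $Q_0$.

Let $N_j=2EN4^j$. If $N$ does not divide $t$, the maintenance does nothing and $b(t)=0$. Otherwise let $J$ be the largest integer such that $N4^J$ divides $t$, set $b(t)=2^{J+1}$, and perform the following \emph{rebuild of order $J$}. Sort the blocks of $Q_{\leq J+1}$ by key. Redistribute them so that, for each $j\leq J$, $Q_{\leq j}$ is the shortest prefix with at least $N_j$ items, or the whole sequence if there is no such prefix. Put the remaining blocks in $Q_{J+1}$. Then scan each $Q_j$ with $j\leq J+1$ in sorted order, and greedily concatenate consecutive blocks as long as the result has at most $2^j$ items. A concatenation keeps the smallest key.

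Property (b) is immediate. At most one of the resulting blocks combines keys from both sides of $x$, and such a block has at most $2^{J+1}$ items, which gives (c). Also, $b([1,T])\leq\sum_J2^{J+1}T/(N4^J)=4T/N$.

Next we show that $Q_0$ holds a minimum key. Let $r_j$ be $N_j$ minus the number of extractions since the last rebuild of order at least $j$ (or since the start). Then $r_j\geq N_j/2$ at all times. We claim that, if $Q_{>j}$ is nonempty, at least $r_j$ items of $Q_{\leq j}$ have keys not larger than any key in $Q_{>j}$. Insertions and extractions preserve this, and so does a rebuild of order $J<j$. Consider a rebuild of order $J\geq j$. If $Q_{>J+1}$ is nonempty, the sorted sequence starts with at least $r_{J+1}\geq N_j$ items whose keys are not larger than any key in $Q_{>J+1}$. So whenever $Q_{>j}$ is nonempty after the redistribution, the first $N_j$ items of the sequence are as required. Concatenations only lower keys and do not change the minimum of a level. This proves the claim, and we apply it with $j=0$.

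For the running time, note that $Q_{\leq j}$ always has at most $2N_j$ items outside one block. Indeed, it has fewer than $N_j$ such items after a rebuild of order at least $j$, it gains items only by insertions until the next one, and blocks are never split. Right after $Q_j$ is scanned, any two of its consecutive blocks have more than $2^j$ items together, and for $j\geq1$ it changes only in rebuilds. Hence every $Q_j$ always has $\BO{N_j/2^j}=\BO{2^j}$ blocks. A rebuild of order $J$ thus takes $\BO{(J+1)2^J}$ steps, and $\sum_J(J+1)2^JT/4^J=\BO{T}$. \qed
\end{proof}

\subsection*{Donation Network}
Apply Lemma~\ref{lem:exp}, with $\epsilon=1/(128E)$, to two copies of the set of workers, and identify the copies. We obtain a graph $G$ of constant maximum degree $d$, in which every set $S$ together with its neighbors has at least $\min\{|S|/\epsilon,p/2\}$ elements. Split the edges of $G$ into $\BO{1}$ matchings.

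Besides its queue, each worker $i$ has a deque of tree nodes, each with an integer \emph{stamp}. The deque is sorted by stamp and has at most $E$ nodes of any one stamp. Let $\sigma_i$ be the smallest stamp, found at the front, with $\sigma_i=\infty$ if the deque is empty.

A \emph{round with limit $t$} goes through the matchings in order. Along an edge $\{i,j\}$, if $\sigma_i\leq t$ and $\sigma_j>\sigma_i+1$, worker $i$ \emph{donates} its front node to $j$. Worker $j$ expands it and puts the children at the front of its own deque, with a stamp larger by one than that of the node. This stamp is new to the deque, so the two properties of deques are preserved. Observe that a busy worker accepts a donation if it is more urgent than its own work.

Give weight $4^{-\sigma}$ to a node of stamp $\sigma$. Let $V$ be the total weight in the deques, and let $V'$ be the weight of the nodes of stamp at most $t$. A donation does not increase $V'$, and it decreases $V$ by at least half the weight of the donated node.

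\begin{lemma}\label{lem:round}
If a round starts with fewer than $p/2$ nonempty deques and with $V'\geq V/8$, then it decreases $V$ by at least $V/(64E(d+1))$.
\end{lemma}
\begin{proof}
All symbols refer to the start of the round. Let $w_i=4^{-\sigma_i}$. The deque of $i$ weighs at most $2Ew_i$, so $\sum_{\sigma_i\leq t}w_i\geq V/(16E)$.

Call a worker $i$ with a nonempty deque \emph{blocked} if $\sigma_j\leq\sigma_i+1$ for all its neighbors $j$. By expansion, for each integer $\ell$,
\[
|\{i\text{ blocked}:\sigma_i\leq\ell\}|\leq\epsilon\,|\{j:\sigma_j\leq\ell+1\}|.
\]
Multiply by $\frac34 4^{-\ell}$ and sum over $\ell$. This shows that the $w_i$ of the blocked workers add up to at most $4\epsilon V=V/(32E)$. So those of the unblocked workers with $\sigma_i\leq t$ add up to at least $V/(32E)$.

Take such a worker $i$ and a neighbor $j$ with $\sigma_j>\sigma_i+1$. By the time edge $\{i,j\}$ has been processed, a node of stamp at most $\sigma_i$ has been donated by $i$ or to $j$: if this has not happened before, it happens on that edge. Charge $w_i$ to this donation, which decreases $V$ by at least $w_i/2$. A donation is charged only by its sender and by the neighbors of its receiver, hence at most $d+1$ times. \qed
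\end{proof}

Fix a constant $R$ with $(1-1/(64E(d+1)))^R\leq1/8$, and let $\beta=1/(20E)$. The deques are initially empty. In epoch $t$ they are used as follows.
\begin{enumerate}
\item At most $\beta p$ workers append at most $E$ nodes each, with stamp $t$.
\item We run $R$ rounds with limit $t$.
\item Every worker removes the nodes of stamp $t+1$ from the back of its deque. We say that these nodes are \emph{delivered} to it.
\end{enumerate}
After the third step all stamps are at most $t$, so the next append preserves the properties of the deques. Nodes of stamp $t+1$ enter only an empty deque and are not donated. Hence at most two nodes are delivered to a worker in one epoch.

\begin{lemma}\label{lem:lag}
During epoch $t$, every node in a deque has stamp at least $t-\log p$.
\end{lemma}
\begin{proof}
It is enough to show by induction that $4^tV\leq p/10$ after the first step of epoch $t$. The nodes appended in that step contribute at most $E\beta p=p/20$. If the bound holds in epoch $t$, then throughout its rounds the deques contain at most $4p/10<p/2$ nodes. By Lemma~\ref{lem:round}, either some round starts with $V'<V/8$, or the $R$ rounds divide $V$ by at least $8$. Either way the epoch ends with $4^tV'\leq p/80$. So the nodes that stay in the deques contribute at most $p/20$ to $4^{t+1}V$ in the next epoch. \qed
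\end{proof}

In one epoch, a node and its descendants travel along at most $g$ consecutive edges of $G$, where $g$ is $R$ times the number of matchings. From now on, $\dist$ denotes distance in the bounded-degree graph that joins the workers at most $g$ edges apart in $G$.

\subsection*{Alarm Network}
In each epoch $t$, every worker $i$ submits a key $y_i(t)$ to the alarm network. At the end of the epoch the network tells each worker whether it is flagged in the next one. No worker is flagged in the first epoch.

\begin{lemma}\label{lem:alarm}
There are a constant $\alpha\in(0,1)$ and a bounded-degree network of $\BO{p}$ cells, running $\BO{1}$ steps per epoch, such that for all sequences of keys:
\begin{enumerate}
\item[(a)] at most $\beta p$ workers are flagged in any epoch;
\item[(b)] for every $x$ and $t$, if at most $\alpha p$ workers have $y_i(t)\leq x$, then each such worker $i$ has an integer \emph{delay} $s\in[1,\log p]$ such that all workers within distance $Ks$ of $i$ are flagged in all epochs of $[t+s,t+Ks]$.
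\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{filter} of depth $D$ on $m$ keys, where $m\geq2^D$ is a power of two, applies a $2^{-12}$-push from the second half of the positions to the first half. It then applies a filter of depth $D-1$ to each half. A filter of depth $0$ does nothing. Each output position has a $D$-bit address, with a one for each time it lies in a second half. An input is \emph{selected} if its key ends at an address with at most $D/4$ ones. By Hoeffding's inequality, at most $m2^{-D/8}$ inputs are selected.

Call a key small if it is at most $x$, and suppose that there are $k\leq m2^{-D-1}$ small keys. Then no push saturates its target, so by Lemma~\ref{lem:push} an address with $a$ ones receives at most $2^{-12a}k$ of them. Hence at most $2^D2^{-3D}k=2^{-2D}k$ small inputs are not selected.

We now chain filters. Let $D\geq4$ be a constant to be fixed. \emph{Stage} $j$ is a filter of depth $D_j=2^jD$ with $m_j=p/4^j$ input cells, and it exists as long as $m_j\geq2^{D_j+1}$. The input cells of stage $0$ are the workers. The input cells of stage $j$ are split into groups of four, and each group has one input cell of stage $j+1$ as its \emph{parent}. The keys of an epoch pass through a stage, and then the exchanges are undone in reverse order to tell each input whether it was selected. Each parent takes as its key the minimum unselected key of its group, or $+\infty$ if there is none, and the next stage begins.

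Let $\alpha=2^{-D-1}$. Under the hypothesis of (b), stage $j$ has at most $m_j2^{-D_j-1}$ small inputs. This is true for $j=0$. If it is true for $j$, the number of small inputs that are not selected is at most
\[
m_j2^{-3D_j-1}\leq m_{j+1}2^{-D_{j+1}-1}.
\]
For the last stage the right-hand side is less than $1$, so all its small inputs are selected. The parent of an unselected small input is small. Therefore every worker with a small key is selected or has a selected ancestor.

We lay out stage $j$ as $D_j+1$ columns of $m_j$ cells, which gives $\BO{p}$ cells in all. The keys of different epochs are pipelined, moving forward or backward by one column in a \emph{beat} of $\BO{1}$ steps. Each cell keeps the exchanges still to be undone in a first-in first-out list. Stages $0$ to $j$ take $\sum_{i\leq j}(2D_i+1)\leq5D2^j$ beats. We run $5D$ beats per epoch, so stage $j$ makes its selections for epoch $t$ by the end of epoch $t+2^j-1$.

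It remains to turn selections into flags. Let $s_j=2^{j+2}$, so that $s_j\leq D_j\leq\log p$. Each input cell has a counter, initially $0$. When it is selected at stage $j$, it raises its counter to at least $2Ks_j$. At the end of each epoch all counters are updated simultaneously. An input cell takes the maximum of its own counter, that of its parent and, if it is a worker, those of the workers within distance $2K$. It then subtracts $1$ if the result is positive. A worker whose counter is still positive is flagged.

A counter raised at stage $j$ reaches the workers below it in $j$ updates, and it spreads to distance $Ks_j$ from them in $s_j/2$ more. Since $2^j+j+s_j/2\leq s_j$, this is complete before epoch $t+s_j$. The value stays positive through epoch $t+Ks_j$. This proves (b), with $s=s_j$.

For (a), let $\Delta$ bound the number of workers in a ball of radius $2K$. This constant does not depend on $D$. Every flag is caused by a selection made at some stage $j$ during the preceding $2Ks_j$ epochs. Stage $j$ makes at most $m_j2^{-D_j/8}$ selections per epoch, and each of them flags at most $4^j\Delta^{2Ks_j}$ workers. So the number of flagged workers is at most
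\[
p\sum_{j\geq0}2Ks_j\,\Delta^{2Ks_j}\,2^{-Ds_j/32},
\]
which is at most $\beta p$ for a large enough constant $D$. \qed
\end{proof}

\subsection*{Branch-and-Bound}
Each worker uses the queue of Lemma~\ref{lem:queue} with $N=\lceil512/\alpha\rceil$, and inserts nodes with their costs as keys. Initially one queue contains the root and the others are empty. Epoch $t$ consists of four phases.

\paragraph*{Extraction phase}
A worker that is not flagged extracts one node and expands it. A flagged worker extracts $E$ nodes and appends them to its deque with stamp $t$. A worker whose queue runs out extracts fewer nodes. Then each worker $i$ sets $y_i(t)$ to the minimum key left in its queue, or to $+\infty$ if the queue is empty.

\paragraph*{Donation phase}
We run $R$ rounds with limit $t$ and deliver the nodes of stamp $t+1$.

\paragraph*{Insertion phase}
Each worker inserts the nodes delivered to it and the children that it generated in the extraction phase, at most four nodes in all. It then performs the maintenance of its queue.

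\paragraph*{Alarm phase}
The keys $y_i(t)$ are submitted, and the alarm network runs for one epoch.

\medskip
By Lemma~\ref{lem:queue}(a), the first $T$ epochs take $\BO{T}$ steps. By Lemma~\ref{lem:alarm}(a), the deques are used as Lemma~\ref{lem:lag} requires. For the analysis, fix a node $q$ of $\T^*$ and suppose that it has not been expanded by the end of epoch $T$. We only consider the epochs in $[1,T]$.

A key is \emph{good} if it is at most $c^*$. Worker $i$ is \emph{busy} in epoch $t$ if $y_i(t)$ is good. In that case it has extracted one good key in this epoch, or $E$ good keys if it is flagged. An epoch is \emph{full} if more than $\alpha p$ workers are busy.

At any time, exactly one node on the path from the root to $q$ has been generated but not expanded. We call it the \emph{special node}, and its holder the \emph{special worker}. The special workers of consecutive extraction phases are at distance at most $1$. An epoch is \emph{waiting} if the special node is in a queue right after the extraction phase, and \emph{moving} otherwise. Since keys are never raised, the special worker is busy in every waiting epoch.

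\begin{lemma}\label{lem:count}
There are at most $n/(\alpha p)+4T/(\alpha N)$ full epochs and at most $h+\log p+1$ moving epochs.
\end{lemma}
\begin{proof}
Each tree node is inserted at most once. If it is extracted with a good key, then either it belongs to $\T^*$ or its key was lowered across $c^*$. By Lemma~\ref{lem:queue}(c), at most $n+4pT/N$ good keys are extracted, and a full epoch extracts more than $\alpha p$ of them.

In a moving epoch, either the special node is expanded in the extraction phase, which increases the depth of the special node by one, or it is in a deque after that phase. Suppose that the special node is appended in epoch $t$, and that the next delivery of a special node occurs in epoch $t'$. During these $t'-t+1$ epochs the stamp grows from $t$ to $t'+1$, and the depth grows by the same amount. The last stay in the deques may be unfinished at epoch $T$. By Lemma~\ref{lem:lag}, its duration exceeds the gain in depth by at most $\log p+1$. The total gain in depth is at most $h$. \qed
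\end{proof}

Let $\mu(t)$ be $b(t)$, plus $1$ if epoch $t$ is full, plus $1$ if it is moving. The next lemma is the core of the analysis. It charges all the remaining epochs to $\mu$. The idea is to look at the alarm of largest delay near the special worker. If the special node still had to wait inside the region flagged by this alarm, some worker would have been busy for very long, and this would have caused an alarm of even larger delay.

\begin{lemma}\label{lem:main}
Every epoch $t_0\leq T-K\log p$ lies in an interval $I\subseteq[1,T]$ with $\mu(I)\geq|I|/16$.
\end{lemma}
\begin{proof}
Suppose that $\mu(I)<|I|/16$ for all intervals $I\subseteq[1,T]$ containing $t_0$. Call a pair $(i,t)$ an \emph{alarm} if $i$ is busy in epoch $t$ and this epoch is not full. Assign to each alarm a delay $s(i,t)$ given by Lemma~\ref{lem:alarm}(b) with $x=c^*$. Since $\mu$ takes integer values, $\mu(t_0)=0$. So epoch $t_0$ is waiting and not full, and $(i_0,t_0)$ is an alarm, where $i_0$ is its special worker.

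Call an alarm $(i,t)$ \emph{near} if both $|t-t_0|$ and $\dist(i,i_0)$ are at most $16s(i,t)$. The alarm $(i_0,t_0)$ is near. Let $s$ be the largest delay of a near alarm, and let $W=(K-16)s=84s$. Then $t_0+W\leq T$, and
\begin{equation}\label{eq:box}
\text{all workers within distance $W$ of $i_0$ are flagged throughout }[t_0+17s,\,t_0+W].
\end{equation}

Choose $t_2\in[t_0,t_0+W]$ to minimize $\phi(t)=\mu([t_0,t])-(t-t_0+1)/8$. We have
\[
-(t_2-t_0+1)/8\leq\phi(t_2)\leq\phi(t_0+W)<-(W+1)/16,
\]
so $t_2\geq t_0+42s$. Furthermore,
\begin{equation}\label{eq:left}
\mu([t,t_2])\leq(t_2-t+1)/8\qquad\text{for all }1\leq t\leq t_2.
\end{equation}
For $t>t_0$ this is the inequality $\phi(t_2)\leq\phi(t-1)$, and for $t\leq t_0$ it follows from our assumption. In particular $\mu(t_2)=0$, so the special worker $i$ of epoch $t_2$ is busy. Also $\dist(i,i_0)\leq t_2-t_0\leq W$.

Let $J=[t_1,t_2]$ be the longest interval ending at $t_2$ throughout which $i$ is busy. No worker is busy in the first epoch, so $t_1\geq2$. Let $\ell=|J|$, and let $f$ be the number of epochs of $J$ in which $i$ is flagged. The queue of $i$ has no good key after the extraction phase of epoch $t_1-1$. Hence the good keys extracted during $J$ were inserted or became good in epochs $t_1-1,\ldots,t_2-1$. By Lemma~\ref{lem:queue}(c) and~\eqref{eq:left}, $Ef\leq4\ell+(\ell+1)/8\leq5\ell$, that is,
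\begin{equation}\label{eq:few}
f\leq\ell/20.
\end{equation}
If $t_1\geq t_0+17s$, then~\eqref{eq:box} would give $f=\ell$. So $t_1<t_0+17s$, whence $\ell>25s$ and $4\ell>W$.

By~\eqref{eq:left}, at most $\ell/8$ epochs of $J$ are full. So at least $\ell/4$ of the first $\lfloor\ell/2\rfloor$ epochs $t$ of $J$ yield an alarm $(i,t)$. Consider one of them, with delay $s'$. Both $|t-t_0|$ and $\dist(i,i_0)$ are at most $\max\{W,\ell\}\leq4\ell$. If $s'>\ell/4$, this alarm would be near and would have $s'>s$, against the choice of $s$. Thus $s'\leq\ell/4$, and $[t,t+2s']\subseteq J$. Worker $i$ is flagged throughout $[t+s',t+2s']$, which is more than half of this interval.

We have found at least $\ell/4$ epochs that lie in subintervals of $J$ in which $i$ is flagged at least half of the time. Lemma~\ref{lem:cover} gives $\ell/4\leq4f$, which contradicts~\eqref{eq:few}. \qed
\end{proof}

We can now prove the second main result.

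\begin{theorem}\label{th:bb}
On an explicit bounded-degree network of $p$ processors, branch-and-bound can be solved deterministically in $\BO{n/p+h}$ steps, including all communication and local computation.
\end{theorem}
\begin{proof}
Suppose that some node of $\T^*$ has not been expanded by the end of epoch $T$. By Lemmas~\ref{lem:main}, \ref{lem:cover} and~\ref{lem:count},
\[
T-K\log p\leq32\,\mu([1,T])\leq32\left(\frac{4T}{N}+\frac{4T}{\alpha N}+\frac{n}{\alpha p}+h+\log p+1\right).
\]
By the choice of $N$, the terms in $T$ on the right add up to at most $T/2$. So all of $\T^*$ is expanded within $T_0=\BO{n/p+h+\log p}$ epochs.

To detect termination, after every $\log p$ epochs the processors find the cheapest recorded leaf. They stop and output it if its cost is smaller than all keys in the queues and all costs in the deques. The output is then correct, since keys are lower bounds on costs. By Lemma~\ref{lem:lag} a deque holds $\BO{\log p}$ nodes, so the test takes $\BO{\log p}$ steps.

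After epoch $T_0$, only lowered keys that are still good can make the test fail. No good key is inserted any more, so by Lemma~\ref{lem:queue}(b) a queue that has no good key never acquires one. If a queue still has a good key after epoch $T>T_0$, it has therefore extracted one in each of the epochs $T_0+1,\ldots,T$. This gives $T-T_0\leq1+4T_0+4T/N$, so $T=\BO{T_0}$. The algorithm thus stops after $\BO{n/p+h+\log p}$ steps, and the preliminary stage removes the last term. \qed
\end{proof}

\section*{Conclusions}
The deterministic parallel time of backtrack search and of branch-and-bound is $\Theta(n/p+h)$, already on a network of bounded degree. For backtrack search this time is compatible with constant space per processor, so time, space and degree are optimal at once up to constant factors. These constants are very large, and we have made no attempt to reduce them. Our proofs also depend on expansion, and they do not say whether the same bounds can be reached deterministically on the butterfly or the hypercube.

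The branch-and-bound algorithm never generates the father of a node, but it stores all pending nodes, and our only bound on its space per processor is its running time. Some dependence of the space on the tree is to be expected at optimal speed. For the closely related problem of selecting the $n$-th smallest cost with one agent walking on the tree, Borst et al.~\cite{BDHK23} show that $s$ words of memory force $\BOM{n\log_sn}$ expected time. It would be interesting to determine, as a function of $n$, $h$ and $p$, the least space per processor that allows deterministic time $\BO{n/p+h}$.

\end{document}
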